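\documentclass[12pt,a4paper]{amsart}
\usepackage{amsopn,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\tri}{|\kern-.9pt|\kern-.9pt|}
\newcommand{\trinorm}[1]{\tri{#1}\tri}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\fin}{[\Gamma]^{<\omega}}
\newcommand{\up}[1]{\langle{#1}\rangle}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\setcomp}[2]{\left\{{#1}\;:\;{#2}\right\}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Smooth and dual strictly convex renormings of lattices]
{G\^ateaux smooth and dual strictly convex renormings of order continuous lattices}
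\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03; 46B26; 46B42; 46B15}
\keywords{G\^ateaux smooth, strictly convex, fragmentable, unconditional basis, Banach lattice}

\begin{abstract}
An order continuous Banach lattice can be renormed to have a strictly
convex dual if and only if its dual ball has property $(*)$, and to be
G\^ateaux smooth if and only if its dual ball is fragmentable. The two
conditions differ, even for spaces with an unconditional basis.
\end{abstract}

\maketitle

\section{Introduction}

A norm on a real Banach space $X$ is {\em strictly convex} if every
point of its unit sphere is an extreme point of the ball. It is {\em
G\^ateaux smooth} if every point of the sphere is normed by just one
functional of norm one. A dual norm is {\em $w^*$-LUR} if the
conditions $\norm{f_n}=\norm{f}=1$ and $\norm{f+f_n}\to2$ force
$f_n\to f$ in the $w^*$-topology. A $w^*$-LUR dual norm is strictly
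convex, and the predual of a strictly convex dual norm is G\^ateaux
smooth. One would like to decide whether $X$ has an equivalent norm of
one of these kinds by inspecting the compact space $B_{X^*}$, which
always carries the $w^*$-topology below.

For $w^*$-LUR norms this was achieved by Raja \cite{raja}: they exist
precisely when $B_{X^*}$ is descriptive. (The topological terms are
explained in Section \ref{dual}.) Smith and Troyanski
\cite[Theorem 2.9]{st} treated strictly convex dual norms when $X$ has
an unconditional basis, of any cardinality. They proved that such a
norm exists if and only if $B_{X^*}$ is Gruenhage, if and only if it is
descriptive, and they expressed this in terms of the subsets of the
basis that span copies of $\ell_1$. Later, Orihuela, Smith and
Troyanski \cite{ost} found a property $(*)$, weaker than Gruenhage's,
that $B_{X^*}$ must have whenever $X^*$ has a strictly convex dual
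norm. Converses were obtained for $C(K)$ with $K$ scattered
\cite{ost}, and then for Asplund spaces \cite{smith19}. These do not
apply to spaces containing $\ell_1$. The survey \cite{survey} gives a
recent account.

Less is known about G\^ateaux smoothness. Ribarska \cite{rib92} proved
that it implies the fragmentability of $B_{X^*}$. The converse is
false, because Haydon \cite{haydon} constructed an Asplund space
$C(K)$ without a G\^ateaux smooth norm. By a theorem of Talagrand,
$C([0,\omega_1])$ has a smooth norm but none with a strictly convex
dual (see \cite[Section VII.5]{dgz}). On the other hand, if $T$ is a
tree and $C_0(T)$ has a G\^ateaux smooth {\em lattice} norm, then it
has a norm with a strictly convex dual \cite{smith07}. For spaces with
an unconditional basis, we know of no earlier characterisation of
G\^ateaux smooth renormability, and of no result deciding whether it
can be added to the list in \cite{st}.

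We settle both matters, and work in the larger class of order
continuous Banach lattices. In Section \ref{dual} we prove Theorem
\ref{mainsc}. It extends the theorem of Smith and Troyanski to this
class, weakens the Gruenhage hypothesis to $(*)$, and yields a
$w^*$-LUR norm that is also a lattice norm. Section \ref{smooth}
contains the principal result, Theorem \ref{maing}: {\em an order
continuous Banach lattice has an equivalent G\^ateaux smooth norm if
and only if its dual ball is fragmentable}. Here too the norm can be
taken to be a lattice norm, and there is a combinatorial criterion. In
Section \ref{examples} we construct, in ZFC, a space with an
unconditional basis that satisfies the conditions of Theorem
\ref{maing} and fails those of Theorem \ref{mainsc}.

\section{Strictly convex dual norms}\label{dual}

We identify subsets of a set $\Gamma$ with points of
$\{0,1\}^\Gamma$, and write $\fin$ for the family of finite subsets.
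For disjoint $F,G\in\fin$, put
$$
[F,G]\;=\;\setcomp{D\subseteq\Gamma}{F\subseteq D\mbox{ and }D\cap G=\varnothing}.
$$
An {\em adequate compact} on $\Gamma$ is a closed subset of
$\{0,1\}^\Gamma$ that contains the singletons and all subsets of its
members \cite{tal}. A function $\rho$ on a family of sets is {\em
strictly increasing} if $B\subsetneq A$ implies $\rho(B)<\rho(A)$. We
abbreviate `lower semicontinuous' to `lsc'.

A compact Hausdorff space $L$ has {\em property $(*)$} if there are
families $\mathscr U_n$, $n\in\nat$, of open sets such that each
two-point subset of $L$, for some $n$, meets $\bigcup\mathscr U_n$ but
is contained in no member of $\mathscr U_n$. It is {\em Gruenhage} if
there are families $\mathscr U_n$ of open sets such that, given two
distinct points, some $\mathscr U_n$ has a member containing exactly
one of them, and is point finite at one of them. It is {\em
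descriptive} if it has a network that is a countable union of
families, each discrete in its own union. Finally, $L$ is {\em
fragmentable} if, for some metric on $L$, each non-empty subset has
non-empty relatively open subsets of arbitrarily small diameter. We
have
\begin{equation}\label{chain}
\mbox{descriptive}\;\Rightarrow\;\mbox{Gruenhage}\;\Rightarrow\;(*)
\;\Rightarrow\;\mbox{fragmentable};
\end{equation}
see \cite[Corollary 4]{smith09} and \cite[Section 4]{ost}, or
\cite{survey}.

Our first lemma is topological. Let $Z_\gamma$, $\gamma\in\Gamma$, be
Hausdorff spaces, each with a distinguished point $0$. For
$f\in\prod_\gamma Z_\gamma$, let $\supp f$ be the set of $\gamma$ with
$f(\gamma)\ne0$. For $E\subseteq\Gamma$, let $f\rs E$ be the point
that agrees with $f$ on $E$ and vanishes elsewhere.

\begin{lem}\label{star}
Let $L\subseteq\prod_\gamma Z_\gamma$ be compact and closed under all
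the maps $f\mapsto f\rs E$. If $L$ has $(*)$, then there is an lsc
function $\rho:L\to[0,1]$ such that $\rho(f\rs E)<\rho(f)$ whenever
$f\rs E\ne f$.
\end{lem}

\begin{proof}
Let $(\mathscr U_n)$ witness $(*)$, and let $\lambda$ be the Haar
probability on $\{0,1\}^\Gamma$, regarded as a Radon measure. Fix $n$
for the moment. Call a pair $(F,G)$ of disjoint finite sets {\em
$f$-good} if $F\subseteq\supp f$ and a single member of $\mathscr U_n$
contains all $g\in L$ that agree with $f$ on $F$ and vanish on $G$.
This is an open condition on $f$. Indeed, for $U\in\mathscr U_n$, the
set of $f$ for which some such $g$ lies outside $U$ is the projection
of a closed subset of $L\times L$.

Let $W_f$ be the union of the sets $[F,G]$ over all $f$-good pairs.
Then $W_{f\rs E}\subseteq W_f$. By inner regularity,
$f\mapsto\lambda(W_f\cap O)$ is lsc for each open set $O$. Define
$$
a_f(\beta)\;=\;2\lambda(W_f\cap[\varnothing,\{\beta\}])-\lambda(W_f),
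\qquad\beta\in\Gamma.
$$
These are the Rademacher coefficients of the indicator of $W_f$, so
$a_f\in\ell_2(\Gamma)$. For $m\geq0$, set
$$
\rho_{n,m}(f)\;=\;\sup\Big\{(m+1)\lambda(W_f)+\sum_{\beta\in H}a_f(\beta)
\;:\;H\subseteq\supp f,\ \card H\leq m\Big\}.
$$
For fixed $H$, the expression in the supremum is a positive
combination of $\lambda(W_f)$ and the numbers
$\lambda(W_f\cap[\varnothing,\{\beta\}])$, and the condition
$H\subseteq\supp f$ is open. Hence $\rho_{n,m}$ is bounded,
non-negative and lsc, and $\rho_{n,m}(f\rs E)\leq\rho_{n,m}(f)$. Let
$\rho$ be a sum of all the $\rho_{n,m}$ with sufficiently small
positive weights. It remains to take $\gamma\in\supp f$ and
$f'=f\rs(\Gamma\setminus\{\gamma\})$, and to find $n,m$ with
$\rho_{n,m}(f')<\rho_{n,m}(f)$.

Let $Y_n$ consist of those $D\subseteq\Gamma$ for which the two-point
set
$$
\{f\rs(D\setminus\{\gamma\}),\;f\rs(D\cup\{\gamma\})\}
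$$
meets $\bigcup\mathscr U_n$ but lies in no member of $\mathscr U_n$.
The sets $Y_n$ cover $\{0,1\}^\Gamma$, and each is the intersection of
an open set and a closed set. By Baire's theorem, some $Y_n$ has
non-empty interior $O$. We work with this $n$. Observe that
\begin{equation}\label{notin}
D\cup\{\gamma\}\notin W_{f'}\qquad\mbox{for all }D\in O.
\end{equation}
Otherwise $D\cup\{\gamma\}\in[F',G']$ for an $f'$-good pair. Then
$\gamma\notin F'\cup G'$, so both of the points displayed above lie in
one member of $\mathscr U_n$.

Membership of $O$ depends only on the coordinates in $\supp f'$. So
there is $D_0\in O$ with $D_0\subseteq\supp f$ and
$f\rs D_0\in\bigcup\mathscr U_n$. If $H\ni\gamma$ is a large enough
finite set, the pair $(F,G)=(H\cap D_0,H\setminus D_0)$ is $f$-good.
Thus $O_1=O\cap[F,G]$ is a non-empty open subset of $W_f$, and
$\lambda(O_1)>0$.

If $\lambda(W_{f'})<\lambda(W_f)$, take $m=0$. Suppose instead that
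these measures agree, so that $a_f=a_{f'}$. By (\ref{notin}) we cannot
have $\gamma\in F$. Therefore $\gamma\in G$, the pair $(F,G)$ is
$f'$-good, and $O_1\subseteq W_{f'}$. As $W_{f'}$ is closed under the
deletion of $\gamma$, (\ref{notin}) gives
$$
a_f(\gamma)\;=\;\lambda\setcomp{D\in W_{f'}}{D\cup\{\gamma\}\notin W_{f'}}
\;\geq\;\lambda(O_1)\;>\;0.
$$
The set $T=\setcomp{\beta\in\supp f}{a_f(\beta)\geq a_f(\gamma)}$ is
finite, and there is $a'\in[0,a_f(\gamma))$ with $a_f\leq a'$ on
$\supp f\setminus T$. For $m=\card T$ we obtain
$\rho_{n,m}(f')\leq\rho_{n,m}(f)-a_f(\gamma)+a'<\rho_{n,m}(f)$.
\end{proof}

\begin{rem}
An adequate compact that carries a strictly increasing lsc function
is descriptive, by \cite[Lemma 2.1 and Theorem 2.5]{st}. So adequate
compacta with $(*)$ are descriptive. For Gruenhage spaces this was
proved in \cite{st} by a renorming, and a direct argument was requested
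in \cite[Remark 2.6]{st}. The argument above uses no renorming,
although it does use Haar measure.
\end{rem}

For the rest of this section and the next, $X$ is a non-zero Banach
lattice with order continuous norm, and $(u_\gamma)_{\gamma\in\Gamma}$
is a maximal family of disjoint positive vectors of norm one. A
normalised 1-unconditional basis is an example. Let $Q_E$ be the band
projection onto the closed ideal generated by
$(u_\gamma)_{\gamma\in E}$. It is standard that the order intervals of
$X$ are weakly compact, and that $Q_Ex\to x$ as $E$ increases through
$\fin$; see \cite[Sections 1.a and 1.b]{lt}. We embed $B_{X^*}$ in
$\prod_\gamma((Q_{\{\gamma\}}X)^*,w^*)$, and accordingly write
$f\rs E=f\circ Q_E$ for $f\in X^*$.

For $k\in\nat$, consider the compact set
$$
\Omega_k\;=\;\setcomp{f\in B_{X^*}}{f\geq0\mbox{ and }
kf(u_\gamma)\in\{0,1\}\mbox{ for all }\gamma}
$$
and the continuous map $\pi_k(f)=\setcomp{\gamma}{kf(u_\gamma)=1}$ on
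it. Put
$$
K_k\;=\;\pi_k(\Omega_k)\qquad\mbox{and}\qquad
\mathscr A\;=\;\bigcup_{k=1}^\infty K_k.
$$
Since $\pi_k(f\rs E)=\pi_k(f)\cap E$, each $K_k$ is an adequate
compact. Moreover
\begin{equation}\label{level}
A=\setcomp{\gamma}{|f|(u_\gamma)>s}\in\mathscr A
\qquad\mbox{for all }f\in X^*\mbox{ and }s>0,
\end{equation}
because the functional
$x\mapsto\sum_{\gamma\in A}|f|(Q_{\{\gamma\}}x)/|f|(u_\gamma)$ lies
between $0$ and $|f|/s$. It follows that $\mathscr A$ is closed under
finite unions, and that $A\in\mathscr A$ exactly when
$(u_\gamma)_{\gamma\in A}$ is equivalent to the usual basis of
$\ell_1(A)$. In the case of a basis, this is the family studied in
\cite{st}. We also need the convex cone
$$
\mathscr C\;=\;\setcomp{y\in\ell_\infty(\Gamma)_+}
{\{\gamma:y(\gamma)>s\}\in\mathscr A\mbox{ for all }s>0}.
$$

Both of our renormings pass from measures on the $K_k$ to
$\mathscr C$, and from $\mathscr C$ to $X^*$. We shall often use the
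usual {\em convexity argument} \cite[Fact II.2.3]{dgz}. Let
$\theta^2=\sum_jc_j\theta_j^2$, where $c_j>0$ and the $\theta_j$ are
non-negative and sublinear. If $\theta$ takes the same value at two
points and at their midpoint, then so does each $\theta_j$. The
corresponding statement for limits also holds.

Given an adequate compact $K$, let $M(K)$ be the cone of positive
Radon measures on $K$. For $\mu\in M(K)$, let $\mu\rs E$ be the image
of $\mu$ under $A\mapsto A\cap E$, and put
$b\mu(\gamma)=\mu\setcomp{A\in K}{\gamma\in A}$. Then
$b(\mu\rs E)=(b\mu)\rs E$. We call $N:M(K)\to[0,\infty)$ {\em
admissible} if it is sublinear and $w^*$-lsc, and satisfies
$N(\mu)\geq\norm\mu$ and $N(\mu\rs E)\leq N(\mu)$ for all $\mu$ and
$E$. The next lemma is a variant of the transfer method of
\cite[Section II.2]{dgz}.

\begin{lem}\label{transfer}
Let $N_k$ be admissible on $M(K_k)$ for each $k$. For
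$y\in\ell_\infty(\Gamma)_+$, define non-negative numbers by
\begin{align*}
\Phi_{k,m}(y)^2&\;=\;\min\setcomp{m^{-2}N_k(\mu)^2+\norm{y-b\mu}_\infty^2}{\mu\in M(K_k)},\\
\Phi(y)^2&\;=\;\sum_{k,m=1}^\infty2^{-k-m}\Phi_{k,m}(y)^2.
\end{align*}
The minima are attained. The functions $\Phi_{k,m}$ and $\Phi$ are
sublinear, increasing, pointwise lsc and dominated by
$\norm\cdot_\infty$. If $y\in\mathscr C$ then
$\inf_{k,m}\Phi_{k,m}(y)=0$.
\end{lem}

\begin{proof}
The quantity being minimised is jointly lsc in $(y,\mu)$, and any
bound on it confines $\mu$ to a $w^*$-compact set. This gives
attainment and lower semicontinuity. Its square root is jointly
sublinear, which gives sublinearity, and $\mu=0$ gives the upper
bound. Replacing $\mu$ by $\mu\rs E$ shows that
$\Phi_{k,m}(y\rs E)\leq\Phi_{k,m}(y)$. The order interval $[0,y]$ is
the pointwise closed convex hull of the points $y\rs E$, so
$\Phi_{k,m}$ is increasing.

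Given $y\in\mathscr C$ and $s>0$, choose $k$ with $\{y>s\}\in K_k$. The
combination of Dirac measures
$\mu=s\sum_{1\leq j\leq\norm y_\infty/s}\delta_{\{y>js\}}$ belongs to
$M(K_k)$, and $\norm{y-b\mu}_\infty\leq s$. Hence
$\limsup_m\Phi_{k,m}(y)\leq s$.
\end{proof}

The passage to $X^*$ rests on a theorem of Davis, Ghoussoub and
Lindenstrauss.

\begin{thm}[\cite{dgl}]\label{dglthm}
Every order continuous Banach lattice has an equivalent locally
uniformly rotund lattice norm.
\end{thm}

\begin{lem}\label{J}
There are $w^*$-lsc lattice seminorms $\varphi_\gamma\leq\norm\cdot$
on $X^*$, $\gamma\in\Gamma$, such that the following hold, where
$Jf=(\varphi_\gamma(f))_{\gamma\in\Gamma}$.
\begin{enumerate}
\item $Jf\in\mathscr C$, and $Jf=0$ only if $f=0$.
\item $J((1-t)f+tf\rs E)=(1-t)Jf+t(Jf)\rs E$ for $t\in[0,1]$.
\item If $2\varphi_\gamma(f)^2+2\varphi_\gamma(f_n)^2
-\varphi_\gamma(f+f_n)^2\to0$, then $\varphi_\gamma(f-f_n)\to0$.
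\item If $\Theta$ is increasing and pointwise lsc on
$\ell_\infty(\Gamma)_+$, then $\Theta\circ J$ is $w^*$-lsc.
\end{enumerate}
\end{lem}

\begin{proof}
The lattice seminorm $|f|(u_\gamma)=\sup_{|x|\leq u_\gamma}f(x)$ is
additive on $X^*_+$. On dividing by its kernel and completing, we
obtain an AL-space, which is order continuous. Theorem \ref{dglthm}
supplies an equivalent lattice seminorm $\varphi_\gamma$ satisfying
(3), and we scale it so that $\varphi_\gamma(f)\leq|f|(u_\gamma)$. A
linear functional dominated by $\varphi_\gamma$ lies in the
$w^*$-closure of $[-u_\gamma,u_\gamma]$ in $X^{**}$. That interval is
weakly compact, so the functional lies in $X$. By the Hahn--Banach
theorem, $\varphi_\gamma$ is $w^*$-lsc.

We have $\varphi_\gamma(f)=0$ if and only if $f\rs\{\gamma\}=0$. With
(\ref{level}), this gives (1) and (2). For (4), note that if a net
$(f_i)$ converges to $f$ in the $w^*$-topology, then
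$Jf_i\wedge Jf\to Jf$ pointwise.
\end{proof}

We can now prove the first characterisation. The idea of squaring the
coordinates, to turn strict monotonicity into convexity, comes from
\cite{motz}.

\begin{thm}\label{mainsc}
For an order continuous Banach lattice $X$, the following are
equivalent.
\begin{enumerate}
\item $B_{X^*}$ has $(*)$;
\item $B_{X^*}$ is Gruenhage;
\item $B_{X^*}$ is descriptive;
\item there is a strictly increasing lsc function
$\rho:\mathscr A\to[0,1]$;
\item some equivalent norm on $X$ has a strictly convex dual norm;
\item some equivalent lattice norm on $X$ has a $w^*$-LUR dual norm.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (6) $\Rightarrow$ (3) and (5) $\Rightarrow$ (1) hold
in every Banach space, by \cite[Theorem 1.3]{raja} and
\cite[Section 2]{ost} respectively. Clearly (6) $\Rightarrow$ (5), and
(3) $\Rightarrow$ (2) $\Rightarrow$ (1) is part of (\ref{chain}).

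(1) $\Rightarrow$ (4). Let $\sigma$ be the function on $B_{X^*}$ given
by Lemma \ref{star}. For $A\in K_k$, let $\rho_k(A)$ be the minimum of
$\sigma$ on $\pi_k^{-1}(A)$. By compactness, $\rho_k$ is lsc. If $f$
attains this minimum and $B\subsetneq A$, then
$\rho_k(B)\leq\sigma(f\rs B)<\sigma(f)=\rho_k(A)$. Extend $\rho_k$ to
an increasing lsc function on $\mathscr A$, by taking the supremum of
$\rho_k(F)$ over the finite $F\subseteq A$ that belong to $K_k$. Then
$\rho=\sum_k2^{-k}\rho_k$ is as required.

(4) $\Rightarrow$ (6). Apply Lemma \ref{transfer} to the admissible
functions $N_k(\mu)=\int_{K_k}(1+\rho)\,d\mu$. We claim that
\begin{equation}\label{strict}
\Phi(z)<\Phi(y)\qquad\mbox{whenever }y\in\mathscr C,\ 0\leq z\leq y
\mbox{ and }z\ne y.
\end{equation}
Take $\gamma$ with $z(\gamma)<y(\gamma)$, and let
$E=\Gamma\setminus\{\gamma\}$. Choose $k,m$ with
$\Phi_{k,m}(y)<y(\gamma)$. A minimising measure $\mu$ has
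$b\mu(\gamma)>0$, so $N_k(\mu\rs E)<N_k(\mu)$. Consequently
$\Phi_{k,m}(y\rs E)<\Phi_{k,m}(y)$ and $\Phi(y\rs E)<\Phi(y)$. As
$z\leq(1-t)y+ty\rs E$ for some $t\in(0,1]$, the claim follows.

The function $f\mapsto\Phi((Jf)^2)$ is convex, even and homogeneous of
degree two, so its square root is a seminorm. By Lemma \ref{J},
$$
\trinorm f^2\;=\;\norm f^2+\Phi((Jf)^2)
$$
defines an equivalent $w^*$-lsc lattice norm. It is therefore dual to
an equivalent lattice norm on $X$.

Suppose that $\trinorm{f_n}=\trinorm f=1$ and $\trinorm{f+f_n}\to2$.
Put $y=(Jf)^2$, $y_n=(Jf_n)^2$ and $z_n=(J(\half(f+f_n)))^2$. Then
$d_n=y+y_n-2z_n\geq0$. By the convexity argument, $\Phi(y_n)$ and
$\Phi(z_n)$ both tend to $\Phi(y)$. Let $0<\delta\leq y(\gamma)$. If
$d_n(\gamma)\geq\delta$ then
$$
2\Phi(z_n)\;\leq\;\Phi(y-\delta\chi_{\{\gamma\}})+\Phi(y_n),
$$
which by (\ref{strict}) can happen for only finitely many $n$. So for
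$\gamma\in\supp y$ we have $d_n(\gamma)\to0$, and hence
$\varphi_\gamma(f-f_n)\to0$.

Let $g$ be a $w^*$-cluster point of $(f_n)$. By lower semicontinuity,
$J(f-g)$ vanishes on $\supp y$ and $\Phi((Jg)^2)\leq\Phi(y)$. The
first fact gives $(Jg)^2\geq y$. The second then gives $(Jg)^2=y$, by
(\ref{strict}). Thus $J(f-g)\leq Jf+Jg$ vanishes off $\supp y$ as
well, and $g=f$.
\end{proof}

\section{G\^ateaux smooth norms}\label{smooth}

The role played so far by strictly increasing functions now passes to
the following notion.

\begin{defn}
Given well orderings $\prec_n$ of $\fin$, $n\in\nat$, let $P_n(A)$ be
the $\prec_n$-least finite subset of $A\subseteq\Gamma$. A family of
subsets of $\Gamma$ is {\em exhaustible} if the orderings can be
chosen so that $A=\bigcup_nP_n(A)$ for every $A$ in the family.
\end{defn}

The members of an exhaustible family are countable. A countable union
of exhaustible families is exhaustible, as we see by merging the
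sequences of orderings. The proof below refines Ribarska's description
of fragmentability by well ordered partitions \cite{rib87}.

\begin{lem}\label{exhaust}
An adequate compact $K$ is fragmentable if and only if it is
exhaustible.
\end{lem}

\begin{proof}
Let $K$ be exhaustible. For $A\ne B$ put $d(A,B)=1/n$, where $n$ is
least with $P_n(A)\ne P_n(B)$. If $M\subseteq K$ is non-empty and $P$
is the $\prec_n$-least value of $P_n$ on $M$, then $P_n$ is constant
on the non-empty set $M\cap[P,\varnothing]$. Using this for
$n=1,2,\ldots$ in turn, we see that the metric $d$ fragments $K$.

Conversely, let $d$ fragment $K$. For $n\geq0$ we construct a well
ordered set $I_n$ and finite sets $F^s\subseteq P^s$, $s\in I_n$, such
that every $A\in K$ contains some $P^s$. Let $s_n(A)$ be the first
such $s$. For any set $R$ of elements $A\in K$ with $s_n(A)=s$, write
$$
M_s(R)\;=\;\setcomp{B}{F^s\subseteq B\subseteq F^s\cup(A\setminus P^s)
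\mbox{ for some }A\in R}\;\subseteq\;K.
$$
We shall ensure that, if $s=s_n(A)$ and $t=s_{n+1}(A)$, then
\begin{equation}\label{rec}
P^s\subseteq P^t,\qquad F^t\cap P^s=F^s,\qquad
\diam M_t(\{A\})\leq1/(n+1).
\end{equation}

Let $I_0$ have one element, with both sets empty. Given $s\in I_n$, we
define $F^{(s,\xi)}$ and $P^{(s,\xi)}$ by recursion on the ordinal
$\xi$, for as long as
$$
R\;=\;\setcomp{A\in K}{s_n(A)=s\mbox{ and }P^{(s,\eta)}\not\subseteq A
\mbox{ for all }\eta<\xi}
$$
is non-empty. Choose $[F,G]$ so that $M_s(R)\cap[F,G]$ is non-empty
and has diameter at most $1/(n+1)$. We may enlarge $F$ to contain
$F^s$. Then $F\cap P^s=F^s$, and some member of $R$ contains $F$.
Among such members choose $A_0$ with $\card(A_0\cap G)$ greatest, and
set
$$
F^{(s,\xi)}=F,\qquad P^{(s,\xi)}=P=P^s\cup F\cup(A_0\cap G).
$$
Since $P\subseteq A_0$, the set $R$ shrinks at each step, and the
recursion ends. If $A\in R$ contains $P$, then $A\cap G\subseteq P$ by
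the choice of $A_0$. Hence every $B$ with
$F\subseteq B\subseteq F\cup(A\setminus P)$ lies in $M_s(R)\cap[F,G]$.

Let $I_{n+1}$ be the set of all the pairs $(s,\xi)$, ordered
lexicographically. Since $P^s\subseteq P^{(s,\xi)}$, we have
$s_{n+1}(A)=(s,\xi)$ exactly when $A$ belongs to the corresponding set
$R$ and contains $P^{(s,\xi)}$. This proves (\ref{rec}).

Fix $A\in K$, write $s_n=s_n(A)$, and let $B=\bigcup_nF^{s_n}$. By
(\ref{rec}), $B\cap P^{s_n}=F^{s_n}$ for all $n$. If there were
$\gamma\in A\setminus\bigcup_nP^{s_n}$, then the distinct points $B$
and $B\cup\{\gamma\}$ would lie in every $M_{s_n}(\{A\})$, contrary to
(\ref{rec}). So $A=\bigcup_nP^{s_n}$. To define $\prec_n$, list the
sets $P^s$, $s\in I_n$, in order of first appearance, and place the
other finite sets after them.
\end{proof}

We cannot now hope for a strictly convex dual norm. We aim instead for
strict convexity at the norm attaining functionals, and the next
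definition records the only property of those functionals that we use.
If $z$ is a member of $M(K)$, $\ell_\infty(\Gamma)_+$ or $X^*$, write
$$
z_{t,E}\;=\;(1-t)z+t\,z\rs E,\qquad0<t\leq1,\quad E\in\fin.
$$

\begin{defn}
Let $\theta$ be a non-negative function with
$\theta(z_{t,E})\leq\theta(z)$ for all $t$ and $E$. We say that
$\theta$ is {\em tight} at $z$ if
$$
\lim_{E}\;\sup_{0<t\leq1}\frac{\theta(z)-\theta(z_{t,E})}{t}\;=\;0,
$$
where the limit is taken along $\fin$, directed by inclusion.
\end{defn}

Note that $\theta$ is tight at $z$ if and only if $\theta^2$ is. So if
$\theta^2=\sum_jc_j\theta_j^2$, where $c_j>0$ and
$0\leq\theta_j(z_{t,E})\leq\theta_j(z)$, then tightness of $\theta$ at
$z$ passes to each $\theta_j$.

The following lemma is the heart of the paper. Nested suprema with
small weights are familiar from Deville's lemma
\cite[Lemma VII.1.1]{dgz}. The additional ingredient is the seminorm
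$q_\theta$ below, whose tightness forces the relevant suprema to be
attained at finitely many indices.

\begin{lem}\label{key}
Let $K$ be an exhaustible adequate compact. Then $C(K)^*$ has an
equivalent dual lattice norm $N$, admissible on $M(K)$, with the
following property. If $\mu_1,\mu_2\in M(K)$ and
$\mu=\half(\mu_1+\mu_2)$ satisfy $N(\mu_1)=N(\mu_2)=N(\mu)$, and $N$
is tight at $\mu$, then $\mu_1=\mu_2$.
\end{lem}

\begin{proof}
Let $\mathscr S$ be the set of seminorms on $C(K)^*$ of the form
$\nu\mapsto\sup_{g\in\mathscr G}\int g\,d|\nu|$, where $\mathscr G$ is
a non-empty bounded set of non-negative increasing functions in
$C(K)$. They are $w^*$-lsc lattice seminorms, and they do not increase
when $\mu\in M(K)$ is replaced by $\mu\rs E$. The set $\mathscr S$ is
closed under non-negative linear combinations, and under suprema of
families dominated by a multiple of $\norm\cdot$. A {\em system} is
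such a dominated family $\theta=(\theta_H)$, indexed by $H\in\fin$. It
determines two members of $\mathscr S$, namely
$$
p_\theta\;=\;\sup_H\theta_H\qquad\mbox{and}\qquad
q_\theta\;=\;\sup_{\mathscr H}\frac1{1+\card\mathscr H}
\sum_{H\in\mathscr H}\theta_H,
$$
where $\mathscr H$ runs over the finite subfamilies of $\fin$.

Fix orderings $\prec_n$ witnessing exhaustibility, and write
$\up P=K\cap[P,\varnothing]$. A {\em task over} $H\in\fin$ is a pair
$(V,\mathscr P)$ in which
\begin{itemize}
\item $V$ is a union, possibly empty, of sets $\up P$ with
$P\subseteq H$;
\item $\mathscr P$ is either $\fin$, or $\setcomp P{P\prec_nZ}$ for
some $n\in\nat$ and $Z\subseteq H$.
\end{itemize}
A task over $H$ is also a task over every larger finite set. For each
$H$, list the tasks over $H$ as $(V_{H,j},\mathscr P_{H,j})$,
$j\in\nat$, with repetitions allowed.

Given a system $\theta$, integers $j,k\geq1$ and $l\geq0$, and a
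rational $a>0$, each of the following formulae defines a new system
$\theta'$. An empty maximum is $0$.
\begin{enumerate}
\item[(S1)] $\theta'_L(\nu)=\max\{\theta_H(\nu)+a|\nu|(V_{H,j}\cup\up P)
:P\in\mathscr P_{H,j},\ H\cup P=L\}$.
\item[(S2)] If $\card L=l$, then $\theta'_L$ is the maximum of
$\theta_{H_1}+\cdots+\theta_{H_k}$ over distinct
$H_1,\ldots,H_k\subseteq L$. Otherwise $\theta'_L=0$.
\item[(S3)] $\theta'_L(\nu)=\theta_L(\nu)+a|\nu|(V_{L,j})$.
\end{enumerate}
Start from the system with $\theta_\varnothing=\norm\cdot$ and all
other terms zero, and close under these operations. This produces a
countable set $\Sigma$ of systems. Define
$$
N^2\;=\;\norm\cdot^2+\sum_{\theta\in\Sigma}c_\theta(p_\theta^2+q_\theta^2),
$$
with $c_\theta>0$ so small that $N\leq2\norm\cdot$. Then $N$ is a dual
lattice norm and is admissible on $M(K)$.

Let $\mu_1,\mu_2,\mu$ be as in the statement. We may assume that
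$\mu\ne0$. For every $\theta\in\Sigma$, the seminorm $q_\theta$ is
tight at $\mu$ and, by the convexity argument, $p_\theta$ is constant
on the segment from $\mu_1$ to $\mu_2$. Say that $\theta$ {\em pins}
$H$ if
$$
\theta_H(\mu)\;>\;\sup_{H'\ne H}\theta_{H'}(\mu),
$$
and that $H$ is {\em pinned} if some $\theta\in\Sigma$ pins it. The
initial system pins $\varnothing$.

\medskip\noindent
{\em Step 1. Let $H$ be pinned, and let $(V,\mathscr P)$ be a task
over $H$ with
$$
v\;=\;\sup_{P\in\mathscr P}\mu(\up P\setminus V)\;>\;0.
$$
Then some pinned set contains both $H$ and a set $P\in\mathscr P$ at
which this supremum is attained.}

Let $\theta\in\Sigma$ pin $H$. Choose a rational $a>0$ such that
\begin{equation}\label{gap}
\sup_{H'\ne H}\theta_{H'}(\mu)+a\norm\mu\;<\;\theta_H(\mu).
\end{equation}
Take $j$ with $(V,\mathscr P)=(V_{H,j},\mathscr P_{H,j})$, and form
$\theta'$ by (S1). Put
$$
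\delta=av\qquad\mbox{and}\qquad c=\theta_H(\mu)+a\mu(V)+\delta.
$$
By (\ref{gap}), the terms in (S1) that come from sets $H'\ne H$ are at
most $c-\delta$, both at $\mu$ and at every $\mu\rs E$. The term
coming from $H$ and $P\in\mathscr P$ takes the value
$c-\delta+a\mu(\up P\setminus V)$ at $\mu$. Thus
$p_{\theta'}(\mu)=c$. Moreover, if $\theta'_L(\mu)=c$ then $L=H\cup P$
for some $P\in\mathscr P$ attaining $v$.

Let $E\supseteq H$ be finite, and let $L\not\subseteq E$. If
$L=H\cup P$ then $P\not\subseteq E$, so $(\mu\rs E)(\up P)=0$. It
follows that $\theta'_L(\mu\rs E)\leq c-\delta$, and by convexity
$\theta'_L(\mu_{t,E})\leq c-t\delta$. For the $r=2^{\card E}$ sets
$L\subseteq E$, we still have $\theta'_L(\mu_{t,E})\leq c$. So if
$(r+1)t\delta\leq c$, then every finite family $\mathscr H$ satisfies
$$
\sum_{L\in\mathscr H}\theta'_L(\mu_{t,E})
\;\leq\;(c-t\delta)\card\mathscr H+rt\delta
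\;\leq\;(c-t\delta)(1+\card\mathscr H).
$$
We have shown that, for each finite $E\supseteq H$, the inequality
$q_{\theta'}(\mu_{t,E})\leq c-t\delta$ holds for all small $t$. Now
$q_{\theta'}(\mu)\leq c$, and $q_{\theta'}$ is tight at $\mu$.
Therefore $q_{\theta'}(\mu)<c$.

Take $c'$ with $q_{\theta'}(\mu)<c'<c$. By the definition of
$q_{\theta'}$, only finitely many $L$ satisfy $\theta'_L(\mu)\geq c'$.
Hence the value $c$ is attained at finitely many sets
$L_1,\ldots,L_k$, where $k\geq1$, and the remaining values
$\theta'_L(\mu)$ have supremum less than $c$. Let
$L_*=L_1\cup\cdots\cup L_k$ and $l=\card L_*$. No other set of
cardinality $l$ contains all the $L_i$. So the system obtained from
$\theta'$ by (S2) pins $L_*$, and Step 1 is proved.

\medskip
There are only countably many tasks over each finite set. By applying
Step 1 repeatedly, with the usual bookkeeping, we obtain pinned sets
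$\varnothing=H_0\subseteq H_1\subseteq\cdots$ whose union $C$ has the
following property. For every task $(V,\mathscr P)$ over a finite
subset of $C$, the supremum $v$, if positive, is attained at some
$P\subseteq C$.

\medskip\noindent
{\em Step 2. We have $A\subseteq C$ for $\mu$-almost every $A\in K$.}

Fix $n$, and let $S_P=\setcomp{A\in K}{P_n(A)=P}$. The sets
$$
O_P\;=\;\bigcup_{P'\preceq_nP}S_{P'}\;=\;\bigcup_{P'\preceq_nP}\up{P'}
$$
are open, so each $S_P$ is Borel. A Radon measure is continuous along
increasing families of open sets. Transfinite induction therefore
gives $\mu(O_P)=\sum_{P'\preceq_nP}\mu(S_{P'})$, and then
$\mu(K)=\sum_P\mu(S_P)$. As $A=\bigcup_nP_n(A)$ on $K$, it is enough
to prove that $R\subseteq C$ whenever $R\in\fin$ and $\mu(S_R)>0$.

Suppose that $\mu(S_R)>0$ and $R\not\subseteq C$. Let $U$ be the union
of the sets $\up P$ with $P\subseteq C$ and $P\prec_nR$. Choose a
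union $V$ of finitely many of these sets with
$\mu(U\setminus V)<\mu(S_R)$. Let $Z$ be the $\prec_n$-least finite
subset of $C$ with $R\prec_nZ$, and put
$\mathscr P=\setcomp P{P\prec_nZ}$. If there is no such $Z$, put
$\mathscr P=\fin$. Then $(V,\mathscr P)$ is a task over a finite
subset of $C$. Since $R\in\mathscr P$ and
$S_R\subseteq\up R\setminus V$, its supremum satisfies
$v\geq\mu(S_R)>0$. So $v$ is attained at some $P\in\mathscr P$ with
$P\subseteq C$. We have $P\ne R$, and so $P\prec_nR$ by the choice of
$\mathscr P$. But then $\up P\subseteq U$ and
$v\leq\mu(U\setminus V)<\mu(S_R)$, a contradiction.

\medskip\noindent
{\em Step 3. We have $\mu_1(\up P)=\mu_2(\up P)$ for all $P\in\fin$.}

If $P\not\subseteq C$, both sides vanish by Step 2. Otherwise
$P\subseteq H$, where $H$ is pinned by some $\theta\in\Sigma$. Choose
$j$ with $V_{H,j}=\up P$, choose $a$ as in (\ref{gap}), and form
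$\theta'$ by (S3). Then $\theta'$ also pins $H$. The members of a
system are uniformly Lipschitz. So, for all $\nu\in M(K)$ close enough
to $\mu$ in norm,
$$
p_{\theta'}(\nu)-p_\theta(\nu)\;=\;\theta'_H(\nu)-\theta_H(\nu)
\;=\;a\nu(\up P).
$$
The left side is constant on the segment from $\mu_1$ to $\mu_2$, and
the right side is affine in $\nu$. This proves Step 3.

\medskip
By the Stone--Weierstrass theorem, the indicators of the sets $\up P$
span a dense subspace of $C(K)$. Hence $\mu_1=\mu_2$.
\end{proof}

We apply the lemma first to the two Banach spaces attached to an
adequate compact $K$. One is $C(K)$. The other is the completion $h_K$
of the finitely supported functions on $\Gamma$ in the norm
$\sup_{A\in K}\sum_{\gamma\in A}|x(\gamma)|$; see \cite{am,st}. The
unit vectors form a normalised 1-unconditional basis of $h_K$. The
pairing $(x,A)\mapsto\sum_{\gamma\in A}x(\gamma)$ embeds $h_K$
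isomorphically in $C(K)$, and embeds $K$ homeomorphically in the dual
ball of $h_K$. We shall need two known results.

\begin{thm}\label{known}$\;$
\begin{enumerate}
\item If a Banach space has a G\^ateaux smooth norm \cite{rib92}, or
just a Lipschitz G\^ateaux smooth bump function \cite{fosgerau,kortezov},
then its dual ball is fragmentable.
\item A Hausdorff continuous image of a fragmentable compact space is
fragmentable \cite{rib87}.
\end{enumerate}
\end{thm}

\begin{thm}\label{adequate}
For an adequate compact $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is fragmentable;
\item $K$ is exhaustible;
\item $C(K)$ has an equivalent G\^ateaux smooth lattice norm;
\item $h_K$ has an equivalent G\^ateaux smooth norm.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{exhaust}, Theorem \ref{known} and the embeddings above,
it suffices to prove (2) $\Rightarrow$ (3). Give $C(K)$ the lattice
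norm whose dual is the norm $N$ of Lemma \ref{key}. Let $h$ have norm
one, and suppose that $N(\nu_i)=\nu_i(h)=1$ for $i=1,2$. The measures
$\mu_i=|\nu_i|$ and their midpoint $\mu$ all have norm one and take
the value $1$ at $|h|$. Hence
$$
N(\mu_{t,E})\;\geq\;\mu_{t,E}(|h|)\;\geq\;
1-t\sup_{A\in K}|h(A)-h(A\cap E)|.
$$
As $h$ is uniformly continuous, $N$ is tight at $\mu$. So
$|\nu_1|=|\nu_2|$. The same reasoning, applied to $\nu_1$ and
$\half(\nu_1+\nu_2)$, gives $|\nu_1+\nu_2|=2|\nu_1|$. The densities of
$\nu_1$ and $\nu_2$ with respect to $|\nu_1|$ take the values $\pm1$,
so they must agree. Thus $\nu_1=\nu_2$.
\end{proof}

We return to the lattice $X$ and prove the second characterisation.

\begin{thm}\label{maing}
For an order continuous Banach lattice $X$, the following are
equivalent.
\begin{enumerate}
\item $B_{X^*}$ is fragmentable;
\item every $K_k$ is fragmentable;
\item $\mathscr A$ is exhaustible;
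\item $X$ has an equivalent G\^ateaux smooth lattice norm;
\item $X$ has an equivalent G\^ateaux smooth norm;
\item $X$ has a Lipschitz G\^ateaux smooth bump function.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (4) $\Rightarrow$ (5) $\Rightarrow$ (6) are standard.
Theorem \ref{known} gives (6) $\Rightarrow$ (1), and also
(1) $\Rightarrow$ (2) because $K_k=\pi_k(\Omega_k)$. Lemma
\ref{exhaust} gives (2) $\Rightarrow$ (3).

Assume (3). Let $N_k$ be the norm that Lemma \ref{key} provides for
$K_k$, and define $\Phi$ as in Lemma \ref{transfer}. We first prove
the following.
\begin{enumerate}
\item[($\dagger$)] Let $y_1,y_2\in\mathscr C$ and $y=\half(y_1+y_2)$.
If $\Phi(y_1)=\Phi(y_2)=\Phi(y)$ and $\Phi$ is tight at $y$, then
$y_1=y_2$.
\end{enumerate}
Fix $k$ and $m$. Then $\Phi_{k,m}$ is tight at $y$, and takes a common
value $w$ at $y_1$, $y_2$ and $y$. Let $\mu_i$ be a minimising measure
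for $\Phi_{k,m}(y_i)$, and put $\mu=\half(\mu_1+\mu_2)$. We have
\begin{align*}
w^2&\;\leq\;m^{-2}N_k(\mu)^2+\norm{y-b\mu}_\infty^2\\
&\;\leq\;\frac12\sum_{i=1}^2\left(m^{-2}N_k(\mu_i)^2
+\norm{y_i-b\mu_i}_\infty^2\right)\;=\;w^2.
\end{align*}
So $\mu$ is minimising for $y$, and $N_k(\mu_1)=N_k(\mu_2)=N_k(\mu)$.
Next, $y_{t,E}-b(\mu_{t,E})$ is obtained from $y-b\mu$ by multiplying
some coordinates by $1-t$. Using $\mu_{t,E}$ as a competitor for
$y_{t,E}$, we get
$$
m^{-2}\left(N_k(\mu)^2-N_k(\mu_{t,E})^2\right)
\;\leq\;\Phi_{k,m}(y)^2-\Phi_{k,m}(y_{t,E})^2.
$$
Thus $N_k$ is tight at $\mu$, and $\mu_1=\mu_2$ by Lemma \ref{key}. It
follows that $\norm{y_1-y_2}_\infty\leq2w=2\Phi_{k,m}(y_1)$. The
infimum of the right side over $k$ and $m$ is zero, so ($\dagger$)
holds.

Now define an equivalent dual lattice norm on $X^*$ by
$$
\trinorm f^2\;=\;\norm f^2+\Phi(Jf)^2,
$$
and use the same symbol for its predual, which is a lattice norm. Let
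$\trinorm x=1$, suppose that $\trinorm{f_i}=f_i(x)=1$ for $i=1,2$, and
put $f=\half(f_1+f_2)$. Then $\trinorm f=1$ and
$$
\trinorm{f_{t,E}}\;\geq\;f_{t,E}(x)\;\geq\;1-t\,\trinorm{x-Q_Ex}.
$$
Since $Q_Ex\to x$, the dual norm is tight at $f$. By Lemma
\ref{J} (2), $\Phi$ is tight at $Jf$.

Put $y=\half(Jf_1+Jf_2)$, so that $Jf\leq y$. The convexity argument
gives $\Phi(Jf_1)=\Phi(Jf_2)=\Phi(Jf)$. As $\Phi$ is convex and
increasing, it takes this same value at every $z$ with
$Jf\leq z\leq y$. It is also tight at each such $z$, because
$\Phi(z_{t,E})\geq\Phi((Jf)_{t,E})$. We may therefore apply
($\dagger$) to the pair $Jf_1,Jf_2$, and again to the pair $Jf,y$. The
outcome is $Jf_1=Jf_2=Jf$. By Lemma \ref{J} (3) we have
$J(f_1-f_2)=0$, and so $f_1=f_2$. This proves (4).
\end{proof}

\begin{rem}
Order continuity cannot be omitted from either characterisation.
Haydon's space \cite{haydon} is a Banach lattice satisfying (1) but
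not (5) of Theorem \ref{maing}. There are Gruenhage compact spaces $K$
that are not descriptive \cite[Section 4]{survey}. For these, $C(K)$
satisfies (5) of Theorem \ref{mainsc}, by \cite{smith09}, but not (3).
\end{rem}

\section{Examples}\label{examples}

Argyros and Mercourakis \cite{am} studied adequate compacta on
$\omega_1$ in which any two elements of a set bound the number of its
elements below the larger of the two. These spaces are descriptive;
see \cite{or} and \cite[Example 3.4]{st}. We bound only the number of
elements {\em between} the two. This keeps fragmentability and
destroys $(*)$. The Claim in the proof is a form of the standard
unboundedness property of finite-to-one colourings of pairs of
countable ordinals (cf.\ \cite{tod}).

\begin{example}\label{main}
For each $\eta<\omega_1$, fix an injection $e_\eta:\eta\to\nat$. Let
$$
K\;=\;\setcomp{A\subseteq\omega_1}{\card(A\cap[\xi,\eta))\leq e_\eta(\xi)
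\mbox{ for all }\xi<\eta\mbox{ in }A}.
$$
Then $K$ is a fragmentable adequate compact that fails $(*)$. Both
$h_K$ and $C(K)$ have equivalent G\^ateaux smooth lattice norms, but
neither has an equivalent norm with a strictly convex dual norm.
\end{example}

\begin{proof}
Singletons belong to $K$, and a set belongs to $K$ exactly when its
finite subsets do. So $K$ is an adequate compact. Each element of
$A\in K$ has only finitely many predecessors in $A$, as we see by
taking $\xi=\min A$. Let $\prec_n$ begin with the $n$-element sets,
ordered lexicographically by their increasing enumerations. If
$\card A\geq n$, then $P_n(A)$ consists of the first $n$ elements of
$A$. Thus $K$ is exhaustible. The positive assertions now follow from
Theorems \ref{adequate} and \ref{maing}.

The space $K$ embeds in the dual balls of $h_K$ and $C(K)$. If either
dual had a strictly convex dual norm, then $K$ would have $(*)$. So
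suppose that $K$ has $(*)$. By Lemma \ref{star}, there is a strictly
increasing lsc function $\rho:K\to[0,1]$. The function
$$
\alpha\;\longmapsto\;\sup\setcomp{\rho(A)}{A\in K,\ A\subseteq[\alpha,\omega_1)}
$$
is non-increasing on $\omega_1$, so it takes a constant value $s$ on
some interval $[\alpha_0,\omega_1)$. Let $j\in\nat$. By lower
semicontinuity, there are non-empty finite sets $G\in K$ with
$\rho(G)>s-1/j$ and $\min G$ as large as we please. Hence there is
$k_j\in\nat$ such that
$$
\mathscr G_j\;=\;\setcomp{G\in K}{\card G=k_j\mbox{ and }\rho(G)>s-1/j}
$$
has members lying above any given countable ordinal.

\medskip\noindent
{\em Claim. For $j,n\in\nat$ there is $\alpha_{j,n}<\omega_1$ with the
following property. For each finite $F\subseteq[\alpha_{j,n},\omega_1)$,
some $G\in\mathscr G_j$ lies above $F$ and satisfies
$e_\eta(\xi)\geq n$ for all $\xi\in F$ and $\eta\in G$.}

\medskip
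If not, there is an infinite sequence of pairwise disjoint finite sets
$F$ for which the conclusion fails. Take $G\in\mathscr G_j$ above all
of them. Since the $e_\eta$ are injective, only finitely many
$\xi<\min G$ satisfy $e_\eta(\xi)<n$ for some $\eta\in G$. One of the
sets $F$ contains no such $\xi$. This contradiction proves the Claim.

Choose a countable ordinal $\alpha$ above $\alpha_0$ and all the
$\alpha_{j,n}$, and let $F_0=\{\alpha\}$. Given a finite set
$F_{j-1}\in K$ with minimum $\alpha$, apply the Claim with
$n=\card F_{j-1}+k_j$ to obtain $G_j\in\mathscr G_j$. Put
$F_j=F_{j-1}\cup G_j$. Then $F_j\in K$. Indeed, the defining
inequality is unchanged for pairs within $F_{j-1}$ or within $G_j$,
and for the other pairs we have $e_\eta(\xi)\geq n=\card F_j$.

The set $A=\bigcup_jF_j$ belongs to $K$, and $A\setminus\{\alpha\}$
contains every $G_j$. Therefore
$$
s\;\leq\;\rho(A\setminus\{\alpha\})\;<\;\rho(A)\;\leq\;s,
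$$
which is absurd.
\end{proof}

So G\^ateaux smoothness cannot be added to the conditions of Theorem
\ref{mainsc}, or to those of \cite[Theorem 2.9]{st}, even for a
lattice norm and a basis of cardinality $\aleph_1$. All members of $K$
are countable, so $K$ is also a fragmentable Corson compact that is
neither descriptive nor Gruenhage.

No such example can be built from the chains of a tree. Recall that a
{\em pseudotree} is a partially ordered set $T$ in which every set
$C_x=\setcomp{w\in T}{w\leq x}$ is a chain. It is {\em special} if
countably many antichains cover it. The chains of $T$ form an adequate
compact $K_T$. By \cite[Proposition 3.3]{st}, which extends a result
of Leiderman and Sokolov, $K_T$ is Gruenhage if and only if it is
Eberlein, if and only if $T$ is special. Here fragmentability already
suffices.

\begin{prop}
For a pseudotree $T$, the following are equivalent.
\begin{enumerate}
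\item $h_{K_T}$ has an equivalent G\^ateaux smooth norm;
\item $K_T$ is fragmentable;
\item $T$ is special.
\end{enumerate}
\end{prop}

\begin{proof}
In view of Theorem \ref{adequate}, (\ref{chain}) and the result just
quoted, we need only show that $T$ is special when $K_T$ is
exhaustible. For $x\in T$, choose $n(x)$ with $x\in P_{n(x)}(C_x)$. If
$x<y$ and $n(x)=n(y)=n$, then $P_n(C_y)\prec_nP_n(C_x)$, because
$C_x\subseteq C_y$ and $y\notin C_x$.

Fix a well ordering $\sqsubseteq$ of $T$, and let $r(x)$ be the
$\sqsubseteq$-least element of $\setcomp w{w\geq x}$. If $x<y$ then
$r(x)\sqsubseteq r(y)$. Each fibre of $r$ is a chain, and so is
countable. Hence $T$ is covered by countably many sets $S$ on which
$n(\cdot)$ is constant and $r$ is injective. The first property
excludes infinite increasing sequences in $S$, and the second excludes
infinite decreasing ones. So the chains in $S$ are finite, and the
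fibres of $x\mapsto\card(C_x\cap S)$ divide $S$ into countably many
antichains.
\end{proof}

\end{document}
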